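\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{titlesec}
\titleformat{\section}[block]{\large\normalfont\filcenter}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\normalfont\bfseries\filright}{\thesubsection.}{.5em}{}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Optimal Two-Stage Matroid Intersection}
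\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The elements of two matroids arrive in two adversarial batches. A decision maker irrevocably selects a common independent set from the first batch and extends it with the second. We determine the optimal competitive ratio for linear matroids over any field. It is $2/3$ in general, and $3/4$ when the first matroid does not link the two batches. Both ratios were known for bipartite matching, which is the case of two partition matroids. The main tool is a rounding theorem: a balanced pair of linear matroids has a random maximum common independent set whose span takes, in expectation, at most a proportional share of every subspace. For fractional selections, the ratio $2/3$ is optimal for arbitrary matroids.
\end{abstract}

\newpage

\section{Introduction}
Many allocation decisions are made in rounds, and the decisions of an early round cannot be undone. A platform dispatches drivers before it sees the next wave of riders. A network operator builds links before it learns which other links will be offered. Selecting too little in the first round wastes opportunities that will not return, and selecting too much blocks opportunities that have yet to appear. Selecting greedily secures half of the optimum. How much more can be guaranteed?

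For bipartite matching with two rounds, the answer is known. The optimal competitive ratio is $2/3$ when edges arrive in two batches \citep{LS}, and $3/4$ when the vertices of one side do \citep{FNS}. Many constraints, however, are not matching constraints. Examples are nested quotas, the requirement that the links form a forest, and the requirement that a set of measurements be linearly independent. These are matroid constraints, and bipartite matching is the special case of matroid intersection in which both matroids are partition matroids. To our knowledge, no ratio above $1/2$ was known when the elements of two linear matroids arrive in two adversarial batches.

The difficulty is in the rounding. In a matching, a future edge is blocked only if one of its endpoints is taken. It is then enough to spread the first-round selection evenly, so that no vertex is taken too often. In a matroid, a future element can be blocked by a combination of selected elements, and the number of such combinations may be very large. A random selection can use all available elements equally often and still block a future element with certainty. What must be spread evenly is the \emph{span} of the selection, and it must be spread evenly in all directions, including directions in which no element has yet arrived.

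A second difficulty is that a future element must survive in two matroids at once. In a matching, its two endpoints can be treated separately. In a matroid, its survival on either side may depend on the entire first-round selection, so the two events could be negatively correlated.

\textbf{The paper resolves both difficulties for linear matroids.} First, we prove that the span can be spread perfectly evenly (Theorem~\ref{thm:rounding}). Consider a balanced pair of matroids with ranks $s\le t$, the second of which is linear. There is a random common independent set of size $s$ whose span meets every subspace $X$ in expected dimension at most $(s/t)\dim X$.

Second, we decompose the first batch into balanced blocks, round each block in this way, and use one random threshold to decide which blocks to keep. The threshold makes survival in the two matroids positively correlated. The resulting rule is $2/3$-competitive for every pair of linear matroids, and no rule does better (Theorem~\ref{thm:main}).

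Finally, we consider one-sided arrivals, which include the two-stage version of online matroid intersection with arriving clients. Keeping all the blocks is then $3/4$-competitive, which is again optimal (Theorem~\ref{thm:onesided}).

Linear matroids include the partition, laminar, transversal, graphic and cographic matroids. We stress two limitations. Our integral rules use a linear representation, and for non-representable matroids we obtain the ratio $2/3$ only for fractional selections (Proposition~\ref{prop:fractional}). Moreover, the distribution in Theorem~\ref{thm:rounding} is the solution of a finite zero-sum game, and we do not claim that it can be sampled in polynomial time.

\subsection{Related Literature}
The paper closest to this one is \citet{LS}, who introduced the batch-arrival model for edges and proved the ratio $2/3$ for bipartite graphs. We follow their plan: decompose the first batch by density, keep the denser blocks with smaller probability, and certify the ratio by a fractional cover. The probabilities and cover values that we use are adapted from the bipartite case, and the example showing that $2/3$ cannot be improved is theirs. \citet{FNS} proved the ratio $3/4$ for one-sided arrivals in bipartite graphs, and \citet{FN} treated fractional allocations with more stages. Our contribution is to handle spans in place of vertices.

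Other arrival models have been studied for matroid intersection. If elements arrive one at a time in adversarial order, then $1/2$ is optimal already for bipartite matching \citep{GKMSW}. If they arrive in random order, then $1/2$ can be beaten \citep{GS}. When clients arrive one at a time and one matroid is arbitrary, \citet{HJPSZ} obtain the ratio $1-1/e$ for fractional selections, and for integral selections in special cases. None of these results gives Theorem~\ref{thm:main} or Theorem~\ref{thm:onesided}.

Our decomposition is the principal partition of a pair of matroids \citep{Iri,Fuj09}, which is closely related to the lexicographically optimal base of a polymatroid \citep{Fuj80}. For bipartite graphs it is the matching skeleton of \citet{GKK}. Matroid versions have been used for online maintenance with recourse by \citet{BGHKS} and for sparsification by \citet{HS}. We include a short proof, but the decomposition is not new.

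Two further ideas come from elsewhere. Multiplying monotone survival probabilities by means of a correlation inequality is the way contention resolution schemes are combined \citep{CVZ}. Controlling the expected intersection of a random span with every subspace, and proving feasibility by uncrossing subspaces, is an idea from recent work on the secretary problem for linear matroids \citep{BDLSV}.\footnote{We cite this preprint from memory. Our proofs use none of its results.} Here the selection must also be a base of another matroid, which we arrange with a theorem of \citet{KL}.

\section{Model}\label{sec:model}

\subsection{Preliminaries}
For a matroid with rank function $r$, write $r(Y\mid S)\coloneqq r(Y\cup S)-r(S)$. Restriction and contraction are denoted by $M|U$ and $M/U$. For a vector $x$, let $x(Y)\coloneqq\sum_{e\in Y}x_e$, and let $\chi_Y$ be the indicator vector of $Y$. A \emph{polymatroid function} on a finite set $D$ is a monotone submodular function $g$ with $g(\emptyset)=0$. Its polytope is
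\[
P(g)\coloneqq\{x\in\mathbb{R}_+^D : x(Y)\le g(Y)\text{ for all }Y\subseteq D\}.
\]
If $g$ is the rank function of $M$, we write $P(M)$. This is the convex hull of the indicator vectors of the independent sets.

We use three classical results. The first two are due to \citet{Edm}, and the third to \citet{KL}.
\begin{itemize}[itemsep=2pt]
\item[(F1)] For polymatroid functions $g$ and $g'$ on $D$, the maximum of $x(D)$ over $P(g)\cap P(g')$ is $\min_{Y\subseteq D}\{g(Y)+g'(D\setminus Y)\}$. For two matroids, the maximum is attained by a common independent set.
\item[(F2)] For an order $\pi$ of $D$, let $\pi_{<e}$ be the set of predecessors of $e$, and let $g^\pi_e\coloneqq g(\pi_{<e}\cup\{e\})-g(\pi_{<e})$. Every vector in $P(g)$ is coordinatewise at most a convex combination of the vectors $g^\pi$.
\item[(F3)] If $I$ and $J$ are common independent sets of matroids $N$ and $N'$, then there is a common independent set $K$ with $I\subseteq\spn_N(K)$ and $J\subseteq\spn_{N'}(K)$.
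\end{itemize}

\subsection{Setup}
An instance consists of two matroids $M_1$ and $M_2$, with rank functions $r_1$ and $r_2$, on a finite set $E$ that is partitioned into batches $E_1$ and $E_2$. A set is \emph{feasible} if it is independent in both matroids. We assume that neither matroid has a loop, because loops can be discarded on arrival.

The instance is \emph{linear} if each element $e$ comes with two vectors $a_e\in V$ and $b_e\in W$ that represent it in $M_1$ and $M_2$. Here $V$ and $W$ are finite-dimensional spaces over an arbitrary field. We write $A(Y)$ and $B(Y)$ for the linear spans of $\{a_e:e\in Y\}$ and $\{b_e:e\in Y\}$. Bipartite matching is the case in which $a_e$ and $b_e$ are the unit vectors of the two endpoints of the edge $e$.

A \emph{selection rule} sees the first batch, with its vectors if the instance is linear, and chooses a possibly random feasible set $S\subseteq E_1$. It then sees the second batch and extends $S$ to a feasible set by adding as many elements of $E_2$ as possible. The instance is fixed in advance, so it does not depend on the random choices of the rule.

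\begin{definition}
A selection rule is \emph{$\gamma$-competitive} if, on every instance, the expected size of its final set is at least $\gamma\abs{O}$ for every feasible set $O\subseteq E$.
\end{definition}

\section{Balanced Blocks and Their Rounding}\label{sec:blocks}
We begin with the pairs of matroids for which an even spread is possible.

\begin{definition}
Let $N_1$ and $N_2$ be matroids on $D$ with rank functions $\rho_1$ and $\rho_2$ and positive ranks $s$ and $t$. The pair is \emph{balanced} if
\[
\frac{\rho_1(Y)}{s}+\frac{\rho_2(D\setminus Y)}{t}\ge 1\qquad\text{for every }Y\subseteq D.
\]
\end{definition}

By (F1), this says that some probability vector $z$ on $D$ satisfies $sz\in P(N_1)$ and $tz\in P(N_2)$. When $s\le t$, the fractional selection $sz$ exhausts the first matroid and uses at most a fraction $s/t$ of the rank of every set in the second.

Every first batch splits into balanced pairs. Given an ordered partition $D_1,\ldots,D_m$ of $E_1$, let $U_j\coloneqq D_1\cup\cdots\cup D_j$ and define two matroids on $D_j$ by
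\[
M_1^j\coloneqq (M_1|U_j)/U_{j-1},\qquad M_2^j\coloneqq \big(M_2|(E_1\setminus U_{j-1})\big)/(E_1\setminus U_j).
\]
Denote their ranks by $s_j$ and $t_j$.

\begin{proposition}\label{prop:blocks}
There is an ordered partition of $E_1$ such that every pair $(M_1^j,M_2^j)$ is balanced and the ratios $\lambda_j\coloneqq s_j/t_j$ are strictly increasing.
\end{proposition}

We fix such a partition and call its parts \emph{blocks}. The first matroid contracts the earlier blocks and the second contracts the later ones. Hence, if $S_j$ is a common independent set of $M_1^j$ and $M_2^j$ for each $j$, then $\bigcup_jS_j$ is feasible. The construction is symmetric: exchanging the two matroids reverses the order of the blocks and replaces $\lambda_j$ by $1/\lambda_j$.

In a linear instance, let $V_j\coloneqq A(U_j)$ and $W_j\coloneqq B(E_1\setminus U_{j-1})$, with $V_0=0$ and $W_{m+1}=0$. Then $M_1^j$ is represented in $V_j/V_{j-1}$, and $M_2^j$ is represented in $W_j/W_{j+1}$.

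The next example shows that rounding a block with the correct marginal probabilities is not enough. It uses the ``hat'' graph that is familiar from the matroid secretary problem \citep{BIK}.

\begin{example}\label{ex:hats}
Let $k\ge3$ be odd, and let $D$ consist of the $2k$ edges $uw_i$ and $vw_i$, for $i\in\{1,\ldots,k\}$. Let $N_2$ be the graphic matroid, of rank $t=k+1$, and let $N_1$ be the uniform matroid of rank $s=t/2$. The uniform probability vector on $D$ shows that the pair is balanced. Select both edges at a random vertex $w_i$, and one random edge at each of $s-2$ other such vertices, chosen at random. All edges are selected with the same probability, and the selection has only half the rank of $N_2$. Nevertheless, an edge $uv$ in the second batch is blocked with probability one.
\end{example}

Our first main result shows that a better rounding always exists.

\begin{theorem}\label{thm:rounding}
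Let $(N_1,N_2)$ be a balanced pair on $D$ with ranks $s\le t$, and suppose that $N_2$ is represented by vectors $b_e$ in a space $\overline W$. There is a random common independent set $T$, always of size $s$, such that
\[
\E\,\dim\big(B(T)\cap X\big)\le\frac{s}{t}\,\dim X\qquad\text{for every subspace }X\subseteq\overline W.
\]
\end{theorem}

The factor $s/t$ is the best possible, as $X=B(D)$ shows. In Example~\ref{ex:hats}, the theorem gives one distribution under which each possible future edge is blocked with probability at most $1/2$.

The proof views the problem as a game in which an opponent chooses $X$. The opponent loses nothing by randomizing over a chain of subspaces. Against a chain, one set $T$ is optimal for all of its members simultaneously.

\section{Two-Stage Selection}\label{sec:selection}
We now describe the rule for linear instances. For each block, define
\[
\alpha_j\coloneqq\min\{\lambda_j,1/\lambda_j\},\qquad p_j\coloneqq 1-\alpha_j/3.
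\]
A block with small $\alpha_j$ has much room to spare in one of the matroids, and the rule keeps it with high probability.

\begin{quote}
\noindent\textbf{Threshold Rule}\\
\textbf{Input:} The first batch, partitioned into blocks.\\
\textbf{Step 1:} Independently for each block, draw $T_j\subseteq D_j$ from Theorem~\ref{thm:rounding}. Apply the theorem to $(M_1^j,M_2^j)$ if $\lambda_j\le1$, and to $(M_2^j,M_1^j)$ otherwise.\\
\textbf{Step 2:} Independently, draw $\theta$ uniformly from $[0,1]$. Call block $j$ \emph{active} if $\theta\le p_j$.\\
\textbf{Output:} The union $S$ of the sets $T_j$ over the active blocks.
\end{quote}

\begin{theorem}\label{thm:main}
The threshold rule is $2/3$-competitive on linear instances. No selection rule has a larger competitive ratio on these instances.
\end{theorem}

The proof has three steps. The first estimates how often each future element survives in each matroid. The second shows that the two estimates can be multiplied. The third compares the result with the optimum.

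For the first step, we attach two labels to every element of a feasible set. An element of the second batch belongs to no block, and its labels record the blocks with which it competes.

\begin{lemma}\label{lem:labels}
For every feasible set $O$, there are labels $\mu(e)\in\{\lambda_1,\ldots,\lambda_m,\infty\}$ and $\nu(e)\in\{1/\lambda_1,\ldots,1/\lambda_m,\infty\}$, for $e\in O$, with the following properties.
\begin{enumerate}[label=$(\roman*)$,itemsep=2pt]
\item If $e\in O\cap D_j$, then $\mu(e)\le\lambda_j$ and $\nu(e)\le1/\lambda_j$.
\item For every $j$, the set $\{e\in O:\mu(e)>\lambda_j\}$ is independent in $M_1/U_j$, and the set $\{e\in O:\nu(e)>1/\lambda_j\}$ is independent in $M_2/(E_1\setminus U_{j-1})$.
\item For every nonincreasing function $y$ on $(0,\infty]$ with $y(\infty)=0$,
\[
\sum_{e\in O}y(\mu(e))\le\sum_js_j\,y(\lambda_j),\qquad\sum_{e\in O}y(\nu(e))\le\sum_jt_j\,y(1/\lambda_j).
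\]
\end{enumerate}
\end{lemma}

Fix a feasible set $O$ and its labels, and let $O_2\coloneqq O\cap E_2$. Define the continuous and nonincreasing \emph{load function}
\[
L(x)\coloneqq\begin{cases}1-\dfrac{x}{3}&\text{if }0\le x\le1,\\[8pt]\dfrac1x-\dfrac1{3x^2}&\text{if }1\le x\le\infty.\end{cases}
\]
In expectation, the threshold rule uses a fraction $L(\lambda_j)$ of block $j$ in the first matroid and a fraction $L(1/\lambda_j)$ in the second. Let
\[
u_e\coloneqq1-L(\mu(e)),\qquad v_e\coloneqq1-L(\nu(e)).
\]
Theorem~\ref{thm:rounding} allows us to treat $u_e$ and $v_e$ as survival probabilities in the two matroids separately. The next lemma treats the two matroids together.

\begin{lemma}\label{lem:product}
The expected number of elements that the threshold rule adds in the second stage is at least $\sum_{e\in O_2}u_ev_e$.
\end{lemma}

The common threshold is what makes this work. Among the blocks with $\lambda_j\le1$, the active ones form an initial segment, and together they span all of some $V_j$. Given $\theta$, their random sets $T_j$ therefore have no effect on the span of $S$ in the first matroid. The other blocks play the same role in the second matroid. So the two spans are conditionally independent, and both shrink as $\theta$ grows.

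The last step does not involve randomness or linearity.

\begin{lemma}\label{lem:account}
For any two matroids and any feasible set $O$,
\[
\sum_jp_j\min\{s_j,t_j\}+\sum_{e\in O_2}u_ev_e\ge\frac23\abs{O}.
\]
\end{lemma}

We close the section with the example of \citet{LS}, which shows that the ratio cannot be improved.

\begin{example}\label{ex:edge}
In a bipartite graph, let the first batch be one edge, and suppose that a rule selects it with probability $p$. If the second batch is empty, the rule obtains $p$ and the optimum is $1$. If the second batch attaches a pendant edge to each endpoint, the rule obtains $2-p$ and the optimum is $2$. The competitive ratio is at most $\min\{p,1-p/2\}\le2/3$. The threshold rule chooses $p=2/3$, while a deterministic rule has ratio at most $1/2$.
\end{example}

\section{Comparison to Fractional Selection}\label{sec:fractional}
A \emph{fractional rule} chooses a vector $x\ge0$ supported on $E_1$ and then a vector $x'\ge0$ supported on $E_2$, subject to $x+x'\in P(M_1)\cap P(M_2)$. Its value is the sum of all the coordinates. Such a rule faces neither of the difficulties described in the introduction, and it needs no representation.

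\begin{proposition}\label{prop:fractional}
For arbitrary matroids, the optimal competitive ratio of a fractional rule is $2/3$.
\end{proposition}

Thus, on linear instances, integrality costs nothing in the worst case. This does not follow by writing the fractional selection as a lottery over feasible sets, because Example~\ref{ex:hats} shows that such a lottery can block elements for which the fractional selection leaves room.

\section{One-sided Arrivals}\label{sec:onesided}
In many applications the first matroid describes clients, and each client brings all of its options when it arrives. We call an instance \emph{one-sided} if $M_1$ is the direct sum of $M_1|E_1$ and $M_1|E_2$. An example is online matroid intersection with two batches of clients: each client may select one of its own elements, and the selected elements must be independent in $M_2$.

In a one-sided instance, the first-stage selection blocks nothing in $M_1$, so there is no reason to discard a block. The \emph{full rule} performs Step 1 of the threshold rule and selects $S=\bigcup_jT_j$.

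\begin{theorem}\label{thm:onesided}
The full rule is $3/4$-competitive on one-sided linear instances. No selection rule has a larger competitive ratio on these instances.
\end{theorem}

\section{Conclusion}
For linear matroid intersection, the optimal two-stage competitive ratios are the same as for bipartite matching: $2/3$ when elements arrive, and $3/4$ when the arrivals are one-sided. The reason is that the span of a random common independent set can be spread evenly over all subspaces.

We leave two questions open. The first is whether the integral ratios hold for non-representable matroids. Our proof of Theorem~\ref{thm:rounding} relies on the modular law for subspaces, which fails for the flats of a general matroid. The second is whether the distribution in that theorem can be sampled in polynomial time.

\newpage
\appendix
\section{Appendix}

\subsection{On the span of a blockwise selection}\label{app:span}
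The following lemma turns bounds for the individual blocks into a bound for the whole selection. It requires no independence between blocks. We state it for the first matroid. By the symmetry noted after Proposition~\ref{prop:blocks}, it also holds for the second, with $W_j/W_{j+1}$, $1/\lambda_j$ and $\nu$ in place of $V_j/V_{j-1}$, $\lambda_j$ and $\mu$.

\begin{lemma}\label{lem:span}
Consider a linear instance, a feasible set $O$, and the labels of Lemma~\ref{lem:labels}. Let $S=\bigcup_jS_j$, where $S_j$ is a random independent set of $M_1^j$, and let $\overline A_j$ be the image of $A(S_j)$ in $V_j/V_{j-1}$. Let $\ell$ be a nonincreasing function with $\ell(\infty)=0$. Suppose that
\[
\E\,\dim(\overline A_j\cap X)\le\ell(\lambda_j)\dim X
\]
for every $j$ and every subspace $X\subseteq V_j/V_{j-1}$. Then, for every $Y\subseteq O_2$,
\[
\E\,r_1(Y\mid S)\ge\sum_{e\in Y}\big(1-\ell(\mu(e))\big).
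\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
For a subspace $Z\subseteq V$, let $\gr_jZ$ be the image of $Z\cap V_j$ in $V_j/V_{j-1}$. Its dimension is $\dim(Z\cap V_j)-\dim(Z\cap V_{j-1})$.

We first note that $\gr_jA(S)=\overline A_j$. Indeed, consider a nonzero linear combination of the vectors of $S$, and let $i$ be the last block that contributes to it. Since $S_i$ is independent modulo $V_{i-1}$, the combination lies outside $V_{i-1}$. So a combination that lies in $V_j$ uses only $S_1,\ldots,S_j$, and its image lies in $\overline A_j$. The reverse inclusion is clear.

Now let $Z\coloneqq A(Y)$ and $d_j\coloneqq\dim(Z\cap V_j)$. Since $A(S)\subseteq V_m$,
\[
\dim\big(A(S)\cap Z\big)=\sum_j\dim\gr_j\big(A(S)\cap Z\big)\le\sum_j\dim\big(\overline A_j\cap\gr_jZ\big).
\]
The subspace $\gr_jZ$ is not random. Taking expectations and summing by parts, with $\lambda_{m+1}\coloneqq\infty$, we obtain
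\[
\E\,\dim\big(A(S)\cap Z\big)\le\sum_j\ell(\lambda_j)(d_j-d_{j-1})=\sum_j\big(\ell(\lambda_j)-\ell(\lambda_{j+1})\big)d_j.
\]
By Lemma~\ref{lem:labels}$(ii)$, the elements of $Y$ with $\mu(e)>\lambda_j$ are independent modulo $V_j$. Hence $d_j\le\abs{\{e\in Y:\mu(e)\le\lambda_j\}}$. The coefficients of the $d_j$ are nonnegative, so the last sum is at most $\sum_{e\in Y}\ell(\mu(e))$. The lemma follows because $r_1(Y\mid S)=\abs{Y}-\dim(A(S)\cap Z)$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:blocks}}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
For $\lambda>0$ and $U\subseteq E_1$, let
\[
\varphi_\lambda(U)\coloneqq r_1(U)+\lambda\,r_2(E_1\setminus U).
\]
This function is submodular, so it has a unique largest minimizer $U(\lambda)$. Let $\lambda<\lambda'$, $U=U(\lambda)$ and $U'=U(\lambda')$. Then
\[
\varphi_{\lambda'}(U\cup U')-\varphi_{\lambda'}(U')\le\varphi_{\lambda'}(U)-\varphi_{\lambda'}(U\cap U')\le\varphi_\lambda(U)-\varphi_\lambda(U\cap U')\le0.
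\]
The first inequality is submodularity, and the second holds because $r_2(E_1\setminus U)\le r_2(E_1\setminus(U\cap U'))$. Thus $U\cup U'$ minimizes $\varphi_{\lambda'}$, and $U\subseteq U'$.

As there are no loops, $U(\lambda)=\emptyset$ for small $\lambda$ and $U(\lambda)=E_1$ for large $\lambda$. Let
\[
\emptyset=U_0\subsetneq U_1\subsetneq\cdots\subsetneq U_m=E_1
\]
be the values of $U(\cdot)$. For $j\ge1$, let $D_j\coloneqq U_j\setminus U_{j-1}$ and $\kappa_j\coloneqq\inf\{\lambda:U(\lambda)=U_j\}$. By continuity, $U_j$ minimizes $\varphi_{\kappa_j}$, and then monotonicity gives $U(\kappa_j)=U_j$. So $0<\kappa_1<\cdots<\kappa_m$. Also by continuity, $U_{j-1}$ minimizes $\varphi_{\kappa_j}$.

Let $\rho_1$ and $\rho_2$ be the rank functions of $M_1^j$ and $M_2^j$. For $Y\subseteq D_j$,
\begin{equation}\label{eq:block}
0\le\varphi_{\kappa_j}(U_{j-1}\cup Y)-\varphi_{\kappa_j}(U_{j-1})=\rho_1(Y)+\kappa_j\big(\rho_2(D_j\setminus Y)-t_j\big),
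\end{equation}
with equality for $Y=D_j$. Hence $s_j=\kappa_jt_j$. If both ranks were zero, then $\varphi_\lambda(U_j)=\varphi_\lambda(U_{j-1})$ for every $\lambda$, and $U_{j-1}$ could never be the largest minimizer. So both ranks are positive and $\lambda_j=\kappa_j$. Dividing \eqref{eq:block} by $s_j$ shows that the pair is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Let $\alpha\coloneqq s/t\le1$, and let $\mathcal T$ be the family of common independent sets of size $s$. We first deal with a chain of subspaces.

\begin{claim}\label{claim:chain}
For every chain $X_1\supseteq\cdots\supseteq X_k$ of subspaces of $\overline W$, there is a set $T\in\mathcal T$ such that $\dim(B(T)\cap X_i)\le\alpha\dim X_i$ for all $i$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:chain}]
Append $X_{k+1}\coloneqq0$ to the chain. Let $Q_i$ be the matroid represented by the vectors $b_e$ modulo $X_i$, and let $q_i$ be its rank function. Then $Q_{k+1}=N_2$ and $q_i\ge\rho_2-\dim X_i$. For every $Y\subseteq D$,
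\begin{align*}
\rho_1(Y)+q_i(D\setminus Y)&\ge\rho_1(Y)+\alpha\,q_i(D\setminus Y)\\
&\ge\rho_1(Y)+\alpha\,\rho_2(D\setminus Y)-\alpha\dim X_i\\
&\ge s-\alpha\dim X_i,
\end{align*}
where the last inequality holds because the pair is balanced. By (F1), $N_1$ and $Q_i$ have a common independent set $I_i$ with $\abs{I_i}\ge s-\alpha\dim X_i$.

We now construct common independent sets $J_i$ of $N_1$ and $Q_i$, starting with $J_1\coloneqq I_1$. For $i\ge2$, the set $J_{i-1}$ is independent modulo $X_{i-1}$, and hence modulo the smaller space $X_i$. Applying (F3) to $I_i$ and $J_{i-1}$ gives a common independent set $J_i$ of $N_1$ and $Q_i$ with
\[
\abs{J_i}\ge\abs{I_i}\qquad\text{and}\qquad B(J_{i-1})\subseteq B(J_i)+X_i.
\]
Let $T\coloneqq J_{k+1}$. Then $T$ is independent in $N_1$ and $N_2$ and has size at least $s$, so $T\in\mathcal T$. Since the chain is decreasing, the displayed inclusions give $B(J_i)\subseteq B(T)+X_i$ for every $i$. Therefore $q_i(T)\ge\abs{J_i}\ge s-\alpha\dim X_i$, and
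\[
\dim(B(T)\cap X_i)=s-q_i(T)\le\alpha\dim X_i.\qedhere
\]
\end{proof}

In particular, $\mathcal T$ is nonempty. Consider the zero-sum game in which one player chooses $T\in\mathcal T$, the other chooses a subspace $X$, and the first pays the second
\[
c(T,X)\coloneqq\dim(B(T)\cap X)-\alpha\dim X.
\]
The theorem says that the first player has a mixed strategy with expected payment at most zero against every $X$. Even over an infinite field, the vector $(c(T,X))_{T\in\mathcal T}$ takes only finitely many values, and its entries are rational. So this is a finite game, and the second player has an optimal mixed strategy with rational probabilities. By the minimax theorem, it suffices to show that for every finite list $X_1,\ldots,X_k$ of subspaces, with repetitions allowed, some $T\in\mathcal T$ satisfies $\sum_ic(T,X_i)\le0$.

Suppose that two members $X$ and $X'$ of the list are incomparable, and replace them by $X\cap X'$ and $X+X'$. The sum of their dimensions does not change. For every subspace $Z$, the modular law applied to $Z\cap X$ and $Z\cap X'$ gives
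\[
\dim(Z\cap X)+\dim(Z\cap X')\le\dim(Z\cap X\cap X')+\dim\big(Z\cap(X+X')\big).
\]
So the replacement does not decrease $\sum_ic(T,X_i)$ for any $T$. It strictly increases the bounded integer $\sum_i(\dim X_i)^2$. After finitely many replacements the list is a chain, and Claim~\ref{claim:chain} provides the required set $T$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:selection}}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
By symmetry, it suffices to construct $\mu$. Fix an order of $O$, and let $O_{<e}$ be the set of predecessors of $e$. Set $\mu(e)\coloneqq\lambda_j$, where $j$ is the least index such that $e\in\spn_{M_1}(U_j\cup O_{<e})$. If there is no such index, set $\mu(e)\coloneqq\infty$. Property $(i)$ is immediate.

Add the elements of $O$ to $U_j$ in the chosen order. Those that increase the rank are exactly those with $\mu(e)>\lambda_j$. They are independent in $M_1/U_j$, which is property $(ii)$. Their number is $r_1(O\mid U_j)\ge\abs{O}-r_1(U_j)$. Hence
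\[
n_j\coloneqq\abs{\{e\in O:\mu(e)\le\lambda_j\}}\le r_1(U_j)=s_1+\cdots+s_j.
\]
With $\lambda_{m+1}\coloneqq\infty$, summation by parts gives property $(iii)$:
\[
\sum_{e\in O}y(\mu(e))=\sum_j\big(y(\lambda_j)-y(\lambda_{j+1})\big)n_j\le\sum_js_j\,y(\lambda_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Let $S_j\coloneqq T_j$ if block $j$ is active, and $S_j\coloneqq\emptyset$ otherwise.

\begin{claim}\label{claim:marginals}
For every $Y\subseteq O_2$, we have $u(Y)\le\E\,r_1(Y\mid S)$ and $v(Y)\le\E\,r_2(Y\mid S)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:marginals}]
Let $X$ be a subspace of $V_j/V_{j-1}$. If $\lambda_j\le1$, then $\E\dim(\overline A_j\cap X)\le p_j\dim X$, and $p_j=L(\lambda_j)$. If $\lambda_j>1$, then Theorem~\ref{thm:rounding} and the independence of $\theta$ and $T_j$ give $\E\dim(\overline A_j\cap X)\le p_j\alpha_j\dim X$, and $p_j\alpha_j=L(\lambda_j)$. So Lemma~\ref{lem:span} applies with $\ell=L$. The same argument gives the bound $L(1/\lambda_j)\dim X$ in $W_j/W_{j+1}$, and hence the second inequality.
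\end{proof}

\begin{claim}\label{claim:independent}
Conditional on $\theta$, the subspaces $A(S)$ and $B(S)$ are independent.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:independent}]
Block $j$ is active exactly when $\alpha_j\le3(1-\theta)$. Among the blocks with $\lambda_j\le1$, the active ones are therefore $1,\ldots,j_0$, where $j_0\ge0$ is determined by $\theta$. For these blocks $T_j$ is a base of $M_1^j$, so $A(T_1\cup\cdots\cup T_{j_0})=V_{j_0}$. Thus $A(S)$ is determined by $\theta$ and by the sets $T_j$ with $\lambda_j>1$.

Among the blocks with $\lambda_j>1$, the active ones are $j_1,\ldots,m$, where $j_1\le m+1$ is determined by $\theta$. For these blocks $T_j$ is a base of $M_2^j$, so $B(T_{j_1}\cup\cdots\cup T_m)=W_{j_1}$. Thus $B(S)$ is determined by $\theta$ and by the sets $T_j$ with $\lambda_j\le1$. The two families of sets are independent of each other and of $\theta$.
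\end{proof}

For an order $\pi$ of $O_2$, define the greedy sets
\[
G_1^\pi\coloneqq\{e\in O_2:a_e\notin A(S)+A(\pi_{<e})\},\qquad G_2^\pi\coloneqq\{e\in O_2:b_e\notin B(S)+B(\pi_{<e})\}.
\]
The set $S\cup G_i^\pi$ is independent in $M_i$. The function $g(Y)\coloneqq\E\,r_1(Y\mid S)$ is a polymatroid function on $O_2$, and $g^\pi_e=\Pr[e\in G_1^\pi]$. By Claim~\ref{claim:marginals}, $u\in P(g)$. By (F2), there is a random order $\pi$ such that $\Pr[e\in G_1^\pi]\ge u_e$ for every $e\in O_2$. Likewise, there is a random order $\sigma$ such that $\Pr[e\in G_2^\sigma]\ge v_e$ for every $e\in O_2$. We take $\pi$ and $\sigma$ to be independent of each other and of the choices of the rule. They are used only in the analysis.

Fix $e\in O_2$, and let
\[
f_1(\theta)\coloneqq\Pr[e\in G_1^\pi\mid\theta],\qquad f_2(\theta)\coloneqq\Pr[e\in G_2^\sigma\mid\theta].
\]
When the sets $T_j$ are fixed, increasing $\theta$ can only shrink $S$, and so can only enlarge the greedy sets. Hence $f_1$ and $f_2$ are nondecreasing. Claim~\ref{claim:independent} and Chebyshev's inequality for two nondecreasing functions give
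\[
\Pr[e\in G_1^\pi\cap G_2^\sigma]=\E[f_1(\theta)f_2(\theta)]\ge\E[f_1(\theta)]\,\E[f_2(\theta)]\ge u_ev_e.
\]
The set $S\cup(G_1^\pi\cap G_2^\sigma)$ is feasible, and the rule chooses a largest feasible extension of $S$. Summing over $e\in O_2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:account}]
Define the continuous and nonincreasing function
\[
\psi(x)\coloneqq\begin{cases}\dfrac{2-x}{3}&\text{if }0<x\le1,\\[8pt]\dfrac1{3x}&\text{if }1\le x\le\infty.\end{cases}
\]
It satisfies $\psi(\infty)=0$ and $\psi(x)+\psi(1/x)=2/3$ for $0<x<\infty$.

\begin{claim}\label{claim:inequality}
For all $x,x'\in(0,\infty]$,
\[
\Delta\coloneqq\psi(x)+\psi(x')+\big(1-L(x)\big)\big(1-L(x')\big)-\frac23\ge0.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:inequality}]
By symmetry, assume $x\le x'$. If $x'\le1$, then $\psi(x)$ and $\psi(x')$ are both at least $1/3$, and the claim holds.

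If $x\le1\le x'$, let $\beta\coloneqq1/x'\in[0,1]$. Then
\[
\Delta=\frac{\beta-x}{3}+\frac x3\Big(1-\beta+\frac{\beta^2}{3}\Big)=\frac\beta3\Big(1-x+\frac{x\beta}{3}\Big)\ge0.
\]

If $1\le x$, let $\xi\coloneqq1-1/x$ and $\eta\coloneqq1-1/x'$. Then $\psi(x)=(1-\xi)/3$ and $1-L(x)=(1+\xi+\xi^2)/3$, and similarly for $x'$. Therefore
\begin{align*}
9\Delta&=(1+\xi+\xi^2)(1+\eta+\eta^2)-3(\xi+\eta)\\
&=(\xi+\eta-1)^2+(\xi+\eta-1)\,\xi\eta+(\xi\eta)^2.
\end{align*}
This has the form $w^2+wz+z^2$, which is nonnegative.
\end{proof}

If $\lambda_j\le1$, then $t_j\lambda_j=s_j$, and so
\[
s_j\psi(\lambda_j)+t_j\psi(1/\lambda_j)=s_j\,\frac{2-\lambda_j}{3}+\frac{s_j}{3}=p_js_j.
\]
If $\lambda_j>1$, the same expression equals $p_jt_j$, by symmetry. Lemma~\ref{lem:labels}$(iii)$ now gives
\[
\sum_jp_j\min\{s_j,t_j\}\ge\sum_{e\in O}\big(\psi(\mu(e))+\psi(\nu(e))\big).
\]
For $e\in O\cap D_j$, Lemma~\ref{lem:labels}$(i)$ implies $\psi(\mu(e))+\psi(\nu(e))\ge\psi(\lambda_j)+\psi(1/\lambda_j)=2/3$. For $e\in O_2$, Claim~\ref{claim:inequality} implies $\psi(\mu(e))+\psi(\nu(e))+u_ev_e\ge2/3$. Summing over $O$ proves the lemma.
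\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first-stage set $S$ is feasible, and $\E\abs{S}=\sum_jp_j\min\{s_j,t_j\}$. By Lemmas~\ref{lem:product} and~\ref{lem:account}, the expected size of the final set is at least $\frac23\abs{O}$ for every feasible $O$. The instances in Example~\ref{ex:edge} are linear, and they give the upper bound.
\end{proof}

\subsection{Proofs of Section~\ref{sec:fractional}}

\begin{proof}[Proof of Proposition~\ref{prop:fractional}]
Example~\ref{ex:edge} applies without change when $p$ is the fraction of the edge that is selected. It remains to give a $2/3$-competitive rule.

For each block, use (F1) to choose a probability vector $z^j$ on $D_j$ with $s_jz^j\in P(M_1^j)$ and $t_jz^j\in P(M_2^j)$. In the first stage, select
\[
x\coloneqq\sum_jp_j\min\{s_j,t_j\}\,z^j=\sum_jL(\lambda_j)\,s_jz^j=\sum_jL(1/\lambda_j)\,t_jz^j.
\]
In the second stage, choose an optimal extension.

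Fix a feasible set $O$, and regard $u$ and $v$ as vectors supported on $O_2$. Let $\lambda_0\coloneqq0$ and $\lambda_{m+1}\coloneqq\infty$. For $j\in\{0,\ldots,m\}$, let $Y_j\coloneqq\{e\in O_2:\mu(e)>\lambda_j\}$. A union of independent sets of $M_1^1,\ldots,M_1^j$ and $M_1/U_j$ is independent in $M_1$. By Lemma~\ref{lem:labels}$(ii)$, it follows that
\[
\sum_{i\le j}s_iz^i+\chi_{Y_j}\in P(M_1).
\]
Average these vectors with the weights $L(\lambda_j)-L(\lambda_{j+1})$, which are nonnegative and sum to one. The result is $x+u$, so $x+u\in P(M_1)$. By symmetry, $x+v\in P(M_2)$.

Both polytopes are closed under decreasing coordinates toward zero. Hence $x$ is feasible, and $x'_e\coloneqq u_ev_e\le\min\{u_e,v_e\}$ defines a feasible extension. By Lemma~\ref{lem:account}, the value of the rule is at least $\frac23\abs{O}$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:onesided}}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
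Fix a feasible set $O$ and its labels, and let $\ell(x)\coloneqq\min\{1,1/x\}$. For a subspace $X\subseteq W_j/W_{j+1}$, the image of $B(T_j)$ meets $X$ in expected dimension at most $\ell(1/\lambda_j)\dim X$. This is Theorem~\ref{thm:rounding} if $\lambda_j\le1$, and it is trivial otherwise.

Since the instance is one-sided, $S\cup O_2$ is independent in $M_1$. The rule therefore adds at least $r_2(O_2\mid S)$ elements in the second stage. By Lemma~\ref{lem:span} for the second matroid,
\begin{equation}\label{eq:second}
\E\,r_2(O_2\mid S)\ge\sum_{e\in O_2}\big(1-\ell(\nu(e))\big).
\end{equation}

Let $y_1(x)\coloneqq1-\min\{1,x\}$ and $y_2(x)\coloneqq\ell(x)^2$. Both functions are nonincreasing and vanish at infinity. The quantity $s_jy_1(\lambda_j)+t_jy_2(1/\lambda_j)$ equals $s_j(1-\lambda_j)+t_j\lambda_j^2=s_j$ if $\lambda_j\le1$, and it equals $t_j$ otherwise. In both cases it equals $\abs{T_j}$. By Lemma~\ref{lem:labels}$(iii)$,
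\begin{equation}\label{eq:first}
\abs{S}\ge\sum_{e\in O}\big(y_1(\mu(e))+y_2(\nu(e))\big).
\end{equation}
Add \eqref{eq:second} and \eqref{eq:first}. Each element of $O$ contributes at least $1-w+w^2\ge3/4$ to the right-hand side. For $e\in O\cap D_j$, this holds with $w=\min\{1,\lambda_j\}$, by Lemma~\ref{lem:labels}$(i)$. For $e\in O_2$, it holds with $w=\ell(\nu(e))$. So the full rule is $3/4$-competitive.

For the upper bound, consider a bipartite graph in which the first batch is one client adjacent to two servers. Suppose that a rule matches this client with probability $p$. One of the servers is then taken with probability at least $p/2$. Let the second batch be a new client adjacent only to that server. The optimum is $2$, and the rule obtains at most $p+(1-p/2)\le3/2$.
\end{proof}

\end{document}
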